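\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newcommand{\calF}{\mathcal F}
\newcommand{\calH}{\mathcal H}
\newcommand{\F}{\mathbb F}
\numberwithin{equation}{section}

\title{\textbf{Sharp Degree Thresholds for Frugal Coloring and B-Coloring under Bipartite Exclusions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A proper coloring is $\beta$-frugal if each color occurs at most $\beta$ times in each neighborhood. Graphs of maximum degree $\Delta$ can require $\Theta(\Delta^{1+1/\beta})$ colors in such a coloring, and Chuet asked which excluded bipartite subgraphs lower this order. For a connected bipartite graph $F$, let $h(F)$ be the least $r$ such that some class of $F$ has at most $r$ vertices of degree greater than $r$. We determine the exact threshold for Chuet's problem in this parameter, for every $\beta\ge2$. If $h(F)\le\beta$, then $O(\Delta^{1+1/\beta}/(\log\Delta)^{1/\beta})$ colors suffice for $F$-free graphs. On the other hand, there is a graph $F$ with $h(F)=\beta+1$ whose exclusion does not lower the order at all.

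The lower bound comes from a bipartite graph, defined by a random additive polynomial in characteristic two, in which every $\beta+1$ vertices of one class have a common neighbor, while linearly independent vertices have only boundedly many. The same graph shows that $K_{3,t}$-free graphs can need $\Omega(\Delta^{3/2})$ colors in a $2$-frugal coloring, which answers a question of Chuet for $\beta=2$. It also proves the threshold conjecture of Lu, Ying and Song for the stars $K_{1,3}$ and $K_{1,4}$.

For B-colorings, in which every $4$-cycle is rainbow, we show that $O(\Delta^{2-1/(r-1)})$ colors suffice whenever $h(F)\le r$, where $r\ge2$. The exponent is best possible, and the threshold for a linear bound is exactly $r=2$.
\end{abstract}

\section{Introduction}

\subsection{Preliminaries}

Graphs are finite and simple, and logarithms are natural. For a nonempty set $S$ of vertices, $N(S)$ is the set of their \emph{common} neighbors. For a vertex $v$ and a vertex set $A$, put $d(v,A)=|N(v)\cap A|$. A graph is \emph{$F$-free} if it has no subgraph isomorphic to $F$. Throughout, $F$ is a fixed connected bipartite graph with at least one edge. Implicit constants may depend on all fixed parameters.

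A proper vertex coloring is \emph{$\beta$-frugal} if no vertex has more than $\beta$ neighbors of one color. More generally, let $\calF$ be a family of connected bipartite graphs. A proper coloring is \emph{$(2,\calF)$-avoiding} if every copy of a member of $\calF$ receives at least three colors. Thus $\beta$-frugality is the case $\calF=\{K_{1,\beta+1}\}$. A \emph{B-coloring} is a proper edge-coloring that gives four distinct colors to the edges of each $4$-cycle.

We write $\chi_\beta(G)$, $\chi_{2,\calF}(G)$ and $q_B(G)$ for the least numbers of colors in these three kinds of coloring. Their maxima over $F$-free graphs of maximum degree at most $\Delta$ are denoted by $\chi_\beta(\Delta,F)$, $\chi_{2,\calF}(\Delta,F)$ and $q_B(\Delta,F)$. The chromatic number $\chi(\calH)$ of a hypergraph is the least number of colors in a vertex coloring with no monochromatic edge.

In our constructions $q$ is a power of two, and $\F_q^n$ is regarded as a vector space over $\F_2$. Unless another field is named, the words \emph{independent}, \emph{span} and \emph{rank} refer to $\F_2$.

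\subsection{Background and Main Results}

Hind, Molloy and Reed~\cite{HMR} proved that $\chi_\beta(G)=O(\Delta^{1+1/\beta})$ for all graphs of maximum degree $\Delta$. They also presented a bipartite construction of Alon that attains this order. So only a bipartite exclusion can improve the bound, and Chuet asked which ones do.

\begin{problem}[{\cite[Problem A]{Chuet}}]\label{prob:A}
Given $\beta$, which bipartite graphs $F$ satisfy $\chi_\beta(\Delta,F)=o(\Delta^{1+1/\beta})$?
\end{problem}

Chuet showed that both outcomes occur.

\begin{theorem}[\cite{Chuet}]\label{thm:chuet}
Let $\beta,t\ge2$ be fixed.
\begin{enumerate}
\item If $F=K_{\beta,t}$ or $F=C_{2t}$, then $\chi_\beta(\Delta,F)=O(\Delta^{1+1/\beta}/(\log\Delta)^{1/\beta})$.
\item If $F$ contains a cycle, then $\chi_\beta(\Delta,F)=\Omega(\Delta^{1+1/\beta}/(\log\Delta)^{1/\beta})$.
\item If $t\ge4^{\beta+1}$, then $\chi_\beta(\Delta,K_{t,t})=\Theta(\Delta^{1+1/\beta})$.
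\end{enumerate}
\end{theorem}

Parts 1 and 3 leave an exponential gap. Chuet asked whether $\chi_\beta(\Delta,K_{s,t})=\Omega(\Delta^{1+1/\beta})$ can hold with $s$ polynomial in $\beta$, or even with $s=\beta+1$.

Lu, Ying and Song~\cite{LYS} studied Problem~\ref{prob:A} through the least number $k(F)$ of vertices, all from one class of $F$, whose deletion leaves a forest. Let $m\ge2$ be the smallest number of edges in a member of $\calF$. Aravind and Subramanian~\cite{AS11,AS13} proved that $O(\Delta^{m/(m-1)})$ colors always suffice for a $(2,\calF)$-avoiding coloring. Lu, Ying and Song saved a factor $(\log\Delta)^{1/(m-1)}$ for $F$-free graphs with $k(F)\le m-2$. They conjectured that this range is best possible, which amounts to the following statement.

\begin{conjecture}[{\cite[Conjecture 5.1]{LYS}}]\label{conj:LYS}
There is a graph $F$ with $k(F)\le m-1$ and $\chi_{2,\calF}(\Delta,F)=\Theta(\Delta^{m/(m-1)})$.
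\end{conjecture}

They noted that projective planes settle the case $m=2$, that is, $\beta=1$. For $\beta\ge2$, neither~\cite{Chuet} nor~\cite{LYS} determines a sharp threshold for Problem~\ref{prob:A}. We obtain one for every $\beta\ge2$, using the parameter
\[
h(F)=\min\{r:\text{ some class of $F$ has at most $r$ vertices of degree greater than $r$}\}.
\]
For example, $h(K_{s,t})=\min\{s,t\}$ and $h(C_{2t})=2$. If all degrees in one class are at most $r$, then $h(F)\le r$; this is the setting of the Tur\'an-type theorem of F\"uredi~\cite{Furedi} and Alon, Krivelevich and Sudakov~\cite{AKS}. Neither of $h$ and $k$ bounds the other. Trees have $k=0$ and unbounded $h$, while the $1$-subdivisions of large cliques have $h=2$ and unbounded $k$.

\begin{theorem}\label{thm:upper}
If $\beta\ge2$ and $h(F)\le\beta$, then
\[
\chi_\beta(\Delta,F)=O\!\left(\frac{\Delta^{1+1/\beta}}{(\log\Delta)^{1/\beta}}\right).
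\]
\end{theorem}

This contains part 1 of Theorem~\ref{thm:chuet}. By part 2, the order is exact whenever $F$ is not a tree.

Our main result is the matching construction. It avoids three graphs at once, which are defined as follows for given $\beta\ge2$ and $t\ge1$.
\begin{itemize}
\item $F_1$ consists of a set $U$ of $2^{\beta-1}+1$ vertices and, for each $(\beta+1)$-subset of $U$, a further $t$ vertices whose neighborhood is that subset.
\item $F_2=K_{2^{\beta-1}+1,\,t}$.
\item $F_3$ consists of $2^{\beta-2}$ disjoint stars $K_{1,t}$ and a set $I$ of $2^{\beta-2}+1$ further vertices, each joined to all the leaves.
\end{itemize}
All three are connected and bipartite. One class of $F_1$ has all its degrees equal to $\beta+1$, and $k(F_3)\le2^{\beta-2}+1$.

\begin{theorem}\label{thm:lower}
For every $\beta\ge2$ there are an integer $t$ and a constant $\kappa>0$ with the following property. For all sufficiently large $\Delta$, some bipartite graph $G$ of maximum degree at most $\Delta$ contains none of $F_1,F_2,F_3$ and satisfies $\chi_\beta(G)\ge\kappa\Delta^{1+1/\beta}$.
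\end{theorem}

Theorem~\ref{thm:upper} and the exclusion of $F_1$ locate the threshold exactly.

\begin{corollary}\label{cor:threshold}
Let $\beta\ge2$ and $r\ge1$. The relation $\chi_\beta(\Delta,F)=o(\Delta^{1+1/\beta})$ holds for all $F$ with $h(F)\le r$ if and only if $r\le\beta$. The same is true if ``$h(F)\le r$'' is replaced by ``all degrees in some class of $F$ are at most $r$''.
\end{corollary}

The exclusion of $F_2$ lowers the smaller side of the biclique in part 3 of Theorem~\ref{thm:chuet} to $2^{\beta-1}+1$, at the price of a larger second side. For $\beta=2$ this equals $\beta+1$, so Chuet's question about $s=\beta+1$ has a positive answer in that case.

\begin{corollary}
There is $t_0$ such that, for all fixed $t\ge t_0$ and $s\ge2$,
\[
\chi_2(\Delta,K_{s,t})=
\begin{cases}
\Theta(\Delta^{3/2}/\sqrt{\log\Delta}),&\text{if }s=2,\\
\Theta(\Delta^{3/2}),&\text{if }s\ge3.
\end{cases}
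\]
\end{corollary}

If $K_{1,m}\in\calF$, then every $(2,\calF)$-avoiding coloring is $(m-1)$-frugal. Moreover $2^{m-3}+1=m-1$ for $m=3,4$. The exclusion of $F_3$ therefore gives the following.

\begin{corollary}\label{cor:conj}
Suppose that $m\ge3$ and $K_{1,m}\in\calF$. Then some $F$ with $k(F)\le2^{m-3}+1$ satisfies $\chi_{2,\calF}(\Delta,F)=\Theta(\Delta^{m/(m-1)})$. In particular, Conjecture~\ref{conj:LYS} holds for all such families with $m=3$ or $m=4$.
\end{corollary}

The parameter $h$ also governs B-colorings, which Gy\'arf\'as and S\'ark\"ozy~\cite{GS} introduced in their study of the $(7,4)$-conjecture. Lu, Ying and Song~\cite{LYS} proved that $q_B(\Delta,F)=O(\Delta)$ when $k(F)\le1$, and that $q_B(\Delta,F)=O(\Delta^{2-1/k}/\log\Delta)$ when $k=k(F)\ge2$. They asked which graphs $F$ give a linear bound.

\begin{theorem}\label{thm:B}
If $r\ge2$ and $h(F)\le r$, then $q_B(\Delta,F)=O(\Delta^{2-1/(r-1)})$.
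\end{theorem}

For $r\ge3$ and $t\ge\max\{r,5\}$, it is shown in~\cite{LYS} that $q_B(\Delta,K_{r,t})=\Omega(\Delta^{\gamma}/\log\Delta)$, where $\gamma=2-\frac1{r-1}-\frac{r}{(r-1)(t-1)}$. Hence the exponent in Theorem~\ref{thm:B} cannot be lowered. For $K_{3,5}$ we have $\gamma=9/8$, which gives a second exact threshold.

\begin{corollary}
The relation $q_B(\Delta,F)=O(\Delta)$ holds for all $F$ with $h(F)\le r$ if and only if $r\le2$.
\end{corollary}

We briefly describe the construction and its sources. As in the proof of part 3 of Theorem~\ref{thm:chuet}, adjacency is the vanishing of an $\F_2$-bilinear map, so that counting dimensions produces a common neighbor of any $\beta+1$ vertices. Chuet chooses the map uniformly at random. We choose it among additive polynomials of bounded degree and use the random algebraic method of Bukh~\cite{Bukh}. This bounds the number of common neighbors of \emph{every} independent $(\beta+1)$-set.

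That bound also lets us discard vertices so as to destroy all short linear dependencies of odd length, without losing the common neighbors. For this we use a Hamming ball around the all-one vector, a set familiar from the work of K\v{r}\'i\v{z}~\cite{Kriz}. This last step is what makes the results on $K_{3,t}$ and $K_{1,4}$ exact.

Section~\ref{s:aux} collects the tools. The upper bounds are proved in Section~\ref{s:upper} and the lower bound in Section~\ref{s:lower}. Section~\ref{s:further} states what remains open.

\section{Auxiliary Lemmas}\label{s:aux}

We use a special case of a coloring theorem of Li and Postle, in the form applied by Chuet~\cite{Chuet}.

\begin{lemma}[{\cite[Theorem 1.8]{LP}}]\label{lem:LP}
Fix $r\ge3$ and let $2\le f\le\Lambda$. Let $\calH$ be a hypergraph whose edges have sizes between $2$ and $r$. Suppose that
\begin{enumerate}
\item each vertex is in at most $\Lambda^{j-1}$ edges of size $j$, for $2\le j\le r$;
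\item each $\ell$-set is in at most $\Lambda^{j-\ell}/f$ edges of size $j$, for $2\le\ell<j\le r$;
\item each vertex is in at most $\Lambda^2/f$ triangles formed by edges of size two.
\end{enumerate}
Then $\chi(\calH)=O(\Lambda/(\log f)^{1/(r-1)})$, with a constant depending only on $r$.
\end{lemma}

Both upper bounds rest on the next lemma. It is a local form of the dependent random choice argument of~\cite{Furedi,AKS}.

\begin{lemma}\label{lem:DRC}
Let $r\ge2$ and $h(F)\le r$. Put $n=\max\{|V(F)|,r\}$ and $C=4n^{3r}$. Let $G$ be $F$-free, let $1\le a<r$, let $J$ be a set of $r-a$ vertices of $G$, and let $\emptyset\ne A\subseteq N(J)$. Put
\[
\Sigma=\{w\in V(G)\setminus J:\ d(w,A)\ge C|A|^{1-1/a}\}.
\]
Then $\sum_{w\in\Sigma}d(w,A)^r\le C|A|^r$.
\end{lemma}

\begin{proof}
Suppose not. For $\tau\in A^r$, let $\mu(\tau)$ be the number of vertices of $\Sigma$ adjacent to all entries of $\tau$. The average of $\mu(\tau)$ is
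\begin{equation}\label{eq:mean}
\mu=|A|^{-r}\sum_{w\in\Sigma}d(w,A)^r\ge\max\{C,\ C^r|\Sigma|\,|A|^{-r/a}\}.
\end{equation}
For an $a$-set $S\subseteq\Sigma$, put $A_S=A\cap N(S)$. Let $M$ count the pairs $(\tau,S)$ with $\tau\in A_S^r$. By convexity,
\[
M=\sum_{\tau\in A^r}\binom{\mu(\tau)}a\ge|A|^r(\mu/a)^a.
\]
Together with \eqref{eq:mean}, this gives $|\Sigma|^a\le a^aM/C\le n^rM/C$.

Call $S$ \emph{small} if $|A_S|<n^2$, and call $\tau$ \emph{poor} if $\mu(\tau)<n$. The number of pairs with $S$ small is at most $|\Sigma|^an^{2r}\le M/4$. The number of pairs with $\tau$ poor is at most
\[
|A|^rn^a\le M(an/\mu)^a\le Mn^2/C\le M/(4n).
\]
Hence there is a set $S$ that is not small and for which the proportion of poor tuples in $A_S^r$ is at most $1/(2n)$.

Let $W$ be a class of $F$ with at most $r$ vertices of degree greater than $r$, and let $U$ be the other class. Choose a map $\phi:U\to A_S$ uniformly at random. The probability that it is not injective is at most $\binom n2/n^2<1/2$.

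Let $v\in W$ have degree at most $r$. List the images of its neighbors and append independent uniform elements of $A_S$ to obtain a uniform tuple in $A_S^r$. This shows that, with probability at least $1-1/(2n)$, the images of the neighbors of $v$ have at least $n$ common neighbors in $\Sigma$. By the union bound, some injective $\phi$ has this property for all such $v$.

The $r$ vertices of $J\cup S$ are adjacent to every vertex of $A_S$, and hence lie outside $A_S$. Map the vertices of $W$ of degree greater than $r$ injectively to $J\cup S$. Then map the remaining vertices of $W$, one at a time, to unused common neighbors of the images of their neighbors. This is possible because fewer than $n$ vertices are in use at each step. We obtain a copy of $F$ in $G$, a contradiction.
\end{proof}

The construction needs two elementary facts about characteristic two. The first is a vector form of Moore's determinant. For $x\in\F_q^n$ and $D\ge1$, put
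\[
\Phi_D(x)=\bigl(x_i^{2^a}\bigr)_{1\le i\le n,\ 0\le a<D}\in\F_q^{nD}.
\]

\begin{lemma}\label{lem:moore}
If $x^{(1)},\dots,x^{(\ell)}\in\F_q^n$ are independent over $\F_2$ and $\ell\le D$, then the vectors $\Phi_D(x^{(1)}),\dots,\Phi_D(x^{(\ell)})$ are independent over $\F_q$.
\end{lemma}

\begin{proof}
It suffices to treat $D=\ell$. We use induction on $\ell$, the case $\ell=1$ being clear. Suppose that
\[
\sum_{j=1}^{\ell}\lambda_j\bigl(x_i^{(j)}\bigr)^{2^a}=0\qquad(1\le i\le n,\ 0\le a<\ell),
\]
where the $\lambda_j\in\F_q$ are not all zero. We may assume that $\lambda_\ell=1$. Add the square of the equation for $a$ to the equation for $a+1$. This gives
\[
\sum_{j<\ell}(\lambda_j+\lambda_j^2)\bigl((x_i^{(j)})^2\bigr)^{2^a}=0\qquad(1\le i\le n,\ 0\le a<\ell-1).
\]
Squaring all coordinates is an $\F_2$-linear bijection, so the induction hypothesis gives $\lambda_j=\lambda_j^2$ for all $j$. Thus all $\lambda_j$ lie in $\F_2$, and the equations with $a=0$ contradict independence.
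\end{proof}

An \emph{additive polynomial of height less than $D$} over $\F_q$ is a formal polynomial $\sum_{i=1}^n\sum_{a=0}^{D-1}c_{ia}y_i^{2^a}$. It defines an $\F_2$-linear map $\F_q^n\to\F_q$. The next lemma replaces the Lang--Weil estimate used in~\cite{Bukh}.

\begin{lemma}\label{lem:gap}
For all $n,D\ge1$ there is a positive integer $c=c(n,D)$, independent of $q$, with the following property. The set of common zeros in $\F_q^n$ of any $n$ additive polynomials of height less than $D$ has either at most $2^c$ or at least $q$ elements.
\end{lemma}

\begin{proof}
We use induction on $n$. For $n=1$, the polynomial is either zero or has at most $2^D$ roots.

Let $n\ge2$. Suppose that two of the polynomials, $f$ and $g$, involve $y_n$, with highest terms $uy_n^{2^i}$ and $vy_n^{2^j}$, where $i\ge j$. Replace $f$ by $f+u(g/v)^{2^{i-j}}$. The new polynomial is additive and has smaller degree in $y_n$, and the common zero set is unchanged. After at most $nD$ such steps, at most one polynomial involves $y_n$. Each step raises the largest height by less than $D$, so all heights are now less than $D'=D+nD^2$.

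If no polynomial involves $y_n$, then the zero set contains the $y_n$-axis, which has $q$ points. Otherwise let $f$ be the one that does, and let $K\subseteq\F_q^{n-1}$ be the common zero set of the others. By induction, $|K|\le2^{c(n-1,D')}$ or $|K|\ge q$. In the first case, each point of $K$ extends to at most $2^D$ zeros of $f$. In the second case, the kernel of the $\F_2$-linear map $f:K\times\F_q\to\F_q$ has at least $|K|\ge q$ elements.
\end{proof}

\section{Upper Bounds}\label{s:upper}

\subsection{Proof of Theorem~\ref{thm:upper}}

We use the method of special sets from~\cite{Chuet,LYS}. Let $G$ be $F$-free with maximum degree at most $\Delta$, where $\Delta$ is large. Put
\[
p=\Delta^{1/\beta},\qquad \Lambda=p^{\beta+1}=\Delta^{1+1/\beta},\qquad \varepsilon=\frac1{4\beta}.
\]
Let $\alpha_1=p^\beta$, and let $\alpha_j=p^{\beta+1-j-\varepsilon}$ for $2\le j\le\beta$. Thus $\alpha_j\le p^{\beta+1-j}$ for all $1\le j\le\beta$.

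For $j=2,\dots,\beta$ in turn, call a $j$-set $S$ \emph{special} if $|N(S)|>\alpha_j$ and no proper subset of $S$ is special. Call a set \emph{ordinary} if it contains no special set. Every ordinary $j$-set with $1\le j\le\beta$ has at most $\alpha_j$ common neighbors.

Let $\calH$ be the hypergraph on $V(G)$ whose edges are the edges of $G$, the special sets, and the ordinary $(\beta+1)$-sets that have a common neighbor. Every $(\beta+1)$-subset of a neighborhood contains an edge of $\calH$. Hence $\chi_\beta(G)\le\chi(\calH)$.

We first count the ways of extending an ordinary set to a special set by one vertex. Let $2\le j\le\beta$, and let $J$ be an ordinary $(j-1)$-set. Put $A=N(J)$ and $a=\beta+1-j$, so that $|J|=\beta-a$ and $1\le a<\beta$. Assume that $A\neq\emptyset$, since otherwise $J$ has no special extension. Let $C$ be the constant of Lemma~\ref{lem:DRC} for $r=\beta$. Since $|A|\le p^{a+1}$ and $\varepsilon<1/a$, for large $\Delta$ we have
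\[
C|A|^{1-1/a}\le Cp^{a-1/a}\le p^{a-\varepsilon}=\alpha_j.
\]
If $J\cup\{w\}$ is special, then $d(w,A)>\alpha_j$, so $w$ belongs to the set $\Sigma$ of Lemma~\ref{lem:DRC}. The number of such vertices $w$ is therefore at most
\begin{equation}\label{eq:extend}
C\Bigl(\frac{|N(J)|}{\alpha_j}\Bigr)^{\beta}
\le C\,\frac{\alpha_{j-1}^{\beta-1}}{\alpha_j^\beta}\,|N(J)|
\le Cp^{j-2+\beta\varepsilon}|N(J)|.
\end{equation}

Now let $W$ be an $\ell$-set, where $1\le\ell<j\le\beta$. If $W$ lies in a special $j$-set, then $W$ is ordinary. Every such special set has the form $J\cup\{w\}$ for an ordinary $(j-1)$-set $J\supseteq W$. By choosing the common neighbor first, we see that
\[
\sum_{J\supseteq W,\ |J|=j-1}|N(J)|\le|N(W)|\,\Delta^{j-1-\ell}\le p^{\beta+1-\ell+\beta(j-1-\ell)}.
\]
Summing \eqref{eq:extend} and using $\beta\varepsilon=1/4$, we find that the number of special $j$-sets containing $W$ is at most
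\begin{equation}\label{eq:special}
Cp^{(\beta+1)(j-\ell)-3/4}\le p^{-1/2}\Lambda^{j-\ell}.
\end{equation}
In particular, each vertex is in at most $\Delta+p^{-1/2}\Lambda\le2p^{-1/2}\Lambda$ edges of size two. It is therefore in at most $4\Lambda^2/p$ triangles formed by such edges.

It remains to count the edges of size $\beta+1$. An $\ell$-set with $1\le\ell\le\beta$ lies in such an edge only if it is ordinary, and then it lies in at most $\alpha_\ell\Delta^{\beta+1-\ell}$ of them. This number equals $\Lambda^\beta$ for $\ell=1$, and it equals $p^{-\varepsilon}\Lambda^{\beta+1-\ell}$ for $\ell\ge2$.

These estimates and \eqref{eq:special} verify all hypotheses of Lemma~\ref{lem:LP} with $r=\beta+1$ and $f=p^\varepsilon$. Since $\log f=\Theta(\log\Delta)$, we obtain $\chi_\beta(G)=O(\Lambda/(\log\Delta)^{1/\beta})$. \qed

\subsection{Proof of Theorem~\ref{thm:B}}

Let $G$ be $F$-free with maximum degree at most $\Delta$, and put $\gamma=2-1/(r-1)\ge1$. Say that two edges \emph{conflict} if they share a vertex or are opposite in a $4$-cycle. The B-colorings of $G$ are exactly the proper colorings of the resulting conflict graph. We show that every subgraph of the conflict graph has average degree $O(\Delta^\gamma)$. The theorem then follows by greedy coloring in a degeneracy order.

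Fix $E'\subseteq E(G)$. For each vertex $u$, let $A_u=\{x:ux\in E'\}$. Suppose that $ux,wy\in E'$ are opposite edges of the cycle $uxwy$. Then $x\in A_u\cap N(w)$ and $y\in A_w\cap N(u)$. By the Cauchy--Schwarz inequality, the number of opposite pairs in $E'$ is at most
\begin{equation}\label{eq:opposite}
\sum_u\sum_{w\ne u}d(w,A_u)\,d(u,A_w)\le\sum_u\sum_{w\ne u}d(w,A_u)^2.
\end{equation}

Fix $u$ with $A=A_u\ne\emptyset$. Let $C$ be the constant of Lemma~\ref{lem:DRC}, and put $\theta=C\Delta^{1-1/(r-1)}$. Since $\sum_wd(w,A)\le|A|\Delta$, the vertices with $d(w,A)<\theta$ contribute at most $\theta|A|\Delta=C|A|\Delta^\gamma$ to the inner sum.

For the remaining vertices, apply Lemma~\ref{lem:DRC} with $J=\{u\}$ and $a=r-1$. They all belong to $\Sigma$, because $|A|\le\Delta$. Their contribution is at most
\[
\theta^{2-r}\cdot C|A|^r\le C|A|\,\Delta^{\,r-1-(r-2)^2/(r-1)}=C|A|\Delta^\gamma.
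\]
As $\sum_u|A_u|=2|E'|$, the right side of \eqref{eq:opposite} is at most $4C|E'|\Delta^\gamma$. In addition, at most $|E'|\Delta$ pairs of edges of $E'$ share a vertex. Thus $E'$ spans at most $(4C+1)|E'|\Delta^\gamma$ conflicts, as required. \qed

\section{Lower Bounds}\label{s:lower}

Throughout this section, fix $\beta\ge2$ and put
\[
s=\beta+1,\qquad D=s^2+s+1,\qquad c=c(s,D),\qquad R=sc+1,\qquad t=2^{R+c}+1,
\]
where $c(s,D)$ is given by Lemma~\ref{lem:gap}. Let $q$ be a sufficiently large power of two.

\subsection{The Construction}

\begin{lemma}\label{lem:map}
There is an $\F_2$-bilinear map $B:\F_q^s\times\F_q^{s+1}\to\F_q$ with the following properties.
\begin{enumerate}
\item[\rm(B1)] If $x^{(1)},\dots,x^{(s)}\in\F_q^s$ are independent, then at most $2^c$ vectors $y\in\F_q^s\times\{0\}$ satisfy $B(x^{(i)},y)=0$ for all $i$.
\item[\rm(B2)] If $y^{(1)},\dots,y^{(s)}\in\F_q^{s+1}$ are independent, then at most $2^c$ vectors $x\in\F_q^s$ satisfy $B(x,y^{(i)})=0$ for all $i$.
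\end{enumerate}
\end{lemma}

\begin{proof}
Let $M$ be a uniformly random $sD\times(s+1)D$ matrix over $\F_q$, and put
\[
B(x,y)=\Phi_D(x)^{\mathsf T}M\,\Phi_D(y).
\]
This map is $\F_2$-bilinear. In each argument it is an additive polynomial of height less than $D$.

Take independent vectors $x^{(1)},\dots,x^{(u)}$ and independent vectors $y^{(1)},\dots,y^{(v)}$, where $u,v\le D$. By Lemma~\ref{lem:moore}, the $uv$ tensors $\Phi_D(x^{(i)})\otimes\Phi_D(y^{(j)})$ are linearly independent over $\F_q$. Hence
\begin{equation}\label{eq:uniform}
\mathbb P\bigl(B(x^{(i)},y^{(j)})=0\text{ for all }i,j\bigr)=q^{-uv}.
\end{equation}

Fix an independent $s$-tuple as in (B1), and let $K\subseteq\F_q^s\times\{0\}$ be its subspace of solutions. Let $T$ be the number of ordered independent $D$-tuples in $K$. By \eqref{eq:uniform}, $\mathbb ET\le q^{sD}q^{-sD}=1$. If $|K|>2^c$, then $|K|\ge q$ by Lemma~\ref{lem:gap}, and so
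\[
T\ge\prod_{i=0}^{D-1}(q-2^i)\ge(q/2)^D.
\]
Markov's inequality gives $\mathbb P(|K|>2^c)\le(2/q)^D$.

The same argument applies to each independent $s$-tuple in (B2), whose solutions also lie in a copy of $\F_q^s$. The total number of tuples is at most $q^{s^2}+q^{s^2+s}\le2q^{D-1}$. So (B1) or (B2) fails with probability at most $2^{D+1}/q<1$.
\end{proof}

Fix such a map $B$. Choose an $R$-dimensional subspace $Z\subseteq\F_q$ and a basis of $Z$, and use the basis to identify $Z$ with $\F_2^R$. Let $L\subseteq Z$ consist of the vectors with at most $c$ zero coordinates. Fix also a nonzero $\F_2$-linear map $\lambda:\F_q^s\to\F_2$. Let $G_q$ be the bipartite graph with classes
\[
X=\{x\in\F_q^s:\lambda(x)=1\},\qquad Y=\F_q^s\times L,
\]
in which $x\in X$ and $y\in Y$ are adjacent if $B(x,y)=0$.

\begin{lemma}\label{lem:graph}
The graph $G_q$ has the following properties.
\begin{enumerate}
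\item[\rm(G1)] Any $s$ vertices of $X$ have a common neighbor.
\item[\rm(G2)] Any $s$ independent vertices of one class have fewer than $t$ common neighbors.
\item[\rm(G3)] We have $|X|=q^s/2$, and the maximum degree is at most $tq^{s-1}$.
\item[\rm(G4)] For $1\le\rho\le\beta$, a set of more than $2^{\rho-1}$ vertices of one class has rank at least $\rho+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $V=\F_q^s\times Z$. Given independent $x^{(1)},\dots,x^{(s)}\in\F_q^s$, let
\[
K=\{y\in V:\ B(x^{(i)},y)=0\text{ for all }i\},
\]
and let $\pi:K\to Z$ be the projection onto the last coordinate. The space $K$ is the kernel of an $\F_2$-linear map $V\to\F_q^s$, so $|K|\ge|V|/q^s=2^R$. By (B1), the kernel of $\pi$ has at most $2^c$ elements. Consequently
\begin{equation}\label{eq:kernel}
|K|\le2^{R+c}<t\qquad\text{and}\qquad\dim\pi(K)\ge R-c.
\end{equation}

To prove (G1), choose $x^{(1)},\dots,x^{(s)}$ so that their span contains the given vertices. Take a basis of $\pi(K)\subseteq\F_2^R$ in reduced echelon form. The sum of the basis vectors has a $1$ in each pivot position. By \eqref{eq:kernel} there are at least $R-c$ pivots, so this sum belongs to $L$. Any preimage of it in $K$ lies in $Y$, and by bilinearity it is adjacent to all the given vertices.

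Property (G2) follows from \eqref{eq:kernel} for vertices of $X$, and from (B2) for vertices of $Y$.

For (G3), the value of $|X|$ is clear. Each $x\in X$ is nonzero, so it extends to an independent tuple $x=x^{(1)},\dots,x^{(s)}$. The functions $B(x^{(i)},\cdot)$ with $i\ge2$ define an $\F_2$-linear map from $\{y\in V:B(x,y)=0\}$ to $\F_q^{s-1}$, and its kernel is $K$. Hence $x$ has at most $|K|q^{s-1}\le tq^{s-1}$ neighbors. Each $y\in Y$ is also nonzero, since $R>c$. The same argument with (B2) shows that $y$ has at most $2^cq^{s-1}$ neighbors.

For (G4), we first claim that if $j\le s$ is odd, then no $j$ vertices of one class sum to zero. For $X$, the map $\lambda$ takes the value $1$ on such a sum. For $Y$, the $j$ corresponding vectors of $L$ have at most $sc<R$ zero coordinates in total. So in some position they all have a $1$, and their sum has a $1$ there as well. This proves the claim.

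Now let $S$ be a nonempty subset of one class, with rank at most $\rho\le\beta$. Choose a basis of its span from $S$. If some $z\in S$ were the sum of an even number of basis vectors, then $z$ and those vectors would contradict the claim. So each $z\in S$ is the sum of an odd number of basis vectors, and $|S|\le2^{\rho-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:lower}}

Given a large $\Delta$, let $q$ be the largest power of two with $tq^\beta\le\Delta$. By (G3), the graph $G_q$ has maximum degree at most $\Delta$. By (G1), a $\beta$-frugal coloring uses each color at most $\beta$ times on $X$. Since $q>\frac12(\Delta/t)^{1/\beta}$, we get
\[
\chi_\beta(G_q)\ge\frac{q^{\beta+1}}{2\beta}\ge\frac1{2^{\beta+2}\beta}\Bigl(\frac\Delta t\Bigr)^{1+1/\beta}.
\]

It remains to exclude $F_1$, $F_2$ and $F_3$. These graphs are connected, so in any copy each of their classes lies within a single class of $G_q$.

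In a copy of $F_1$, the set $U$ has more than $2^{\beta-1}$ vertices. By (G4), it contains $\beta+1$ independent vertices. These have at least $t$ common neighbors in the copy, contrary to (G2). The same argument applies to the class of size $2^{\beta-1}+1$ in a copy of $F_2$.

Finally, consider a copy of $F_3$, and let $P$ be the set of centers of its stars. Since $|I|>2^{\beta-2}$, property (G4) gives $\beta$ independent vertices in $I$. The set $I\cup P$ lies in one class and has $2^{\beta-1}+1$ vertices, so its rank is at least $\beta+1$. Hence some $z\in I\cup P$ lies outside the span of the $\beta$ chosen vertices. The vertex $z$ is adjacent to at least $t$ leaves, and every leaf is adjacent to all of $I$. So we have found $\beta+1$ independent vertices with at least $t$ common neighbors, again contrary to (G2). \qed

\section{Further Work}\label{s:further}

\subsection{Frugal colorings}

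Corollary~\ref{cor:threshold} settles the threshold in terms of $h(F)$, but it is not a complete classification in Problem~\ref{prob:A}. It does not decide which individual graphs with $h(F)>\beta$ give a saving. Likewise, Corollary~\ref{cor:conj} says nothing about families that omit $K_{1,m}$. For stars with $m\ge5$, it leaves open the range $m-1\le k(F)\le2^{m-3}$.

The size of the excluded biclique is best possible for the graphs $G_q$. To see this, take $\beta$ independent vertices of $X$. The $2^{\beta-1}$ sums of an odd number of them lie in $X$, and they have a common neighbor $y$ by (G1) and bilinearity. At least $q$ vectors of $\F_q^s\times\{0\}$ satisfy the $\beta$ corresponding linear conditions. Adding any of these to $y$ gives another common neighbor, so $G_q$ contains $K_{2^{\beta-1},q}$. The following is thus the first case of Chuet's biclique question beyond this construction.

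\begin{problem}
Is $\chi_3(\Delta,K_{4,t})=\Theta(\Delta^{4/3})$ for some fixed $t$?
\end{problem}

\subsection{B-colorings}

The bound of~\cite{LYS} for $k(F)\ge2$ includes a logarithmic saving, and Theorem~\ref{thm:B} does not. Our proof bounds only the degeneracy of the conflict graph, whereas the forbidden-submatching argument in~\cite{LYS} uses its maximum degree.

\begin{problem}
Let $r\ge3$ and $h(F)\le r$. Is $q_B(\Delta,F)=O(\Delta^{2-1/(r-1)}/\log\Delta)$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{AKS}
N. Alon, M. Krivelevich and B. Sudakov, Tur\'an numbers of bipartite graphs and related Ramsey-type questions, \emph{Combin. Probab. Comput.} 12 (2003), 477--494.

\bibitem{AS11}
N. R. Aravind and C. R. Subramanian, Bounds on vertex colorings with restrictions on the union of color classes, \emph{J. Graph Theory} 66 (2011), 213--234.

\bibitem{AS13}
N. R. Aravind and C. R. Subramanian, Forbidden subgraph colorings and the oriented chromatic number, \emph{European J. Combin.} 34 (2013), 620--631.

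\bibitem{Bukh}
B. Bukh, Random algebraic construction of extremal graphs, \emph{Bull. London Math. Soc.} 47 (2015), 939--945.

\bibitem{Chuet}
Q. Chuet, Frugal colourings of graphs via sparse hypergraph colouring, arXiv:2603.23379 (2026).

\bibitem{Furedi}
Z. F\"uredi, On a Tur\'an type problem of Erd\H{o}s, \emph{Combinatorica} 11 (1991), 75--79.

\bibitem{GS}
A. Gy\'arf\'as and G. N. S\'ark\"ozy, ``Less'' strong chromatic indices and the $(7,4)$-conjecture, \emph{Studia Sci. Math. Hungar.} 60 (2023), 109--122.

\bibitem{HMR}
H. Hind, M. Molloy and B. Reed, Colouring a graph frugally, \emph{Combinatorica} 17 (1997), 469--482.

\bibitem{Kriz}
I. K\v{r}\'i\v{z}, Large independent sets in shift-invariant graphs: solution of Bergelson's problem, \emph{Graphs Combin.} 3 (1987), 145--158.

\bibitem{LP}
L. Li and L. Postle, The chromatic number of triangle-free hypergraphs, arXiv:2202.02839 (2022).

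\bibitem{LYS}
Z. Lu, Q. Ying and H. Song, $(2,\calF)$-avoiding coloring and B-coloring under bipartite exclusions, arXiv:2609.39716 (2026).

\end{thebibliography}

\end{document}
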